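\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\dg}{\widehat{\deg}}
\newcommand{\za}{\zeta_{\mathrm{abs}}}
\newcommand{\ze}{\zeta_{\mathrm{ess}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
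\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{The absolute Hermite problem for arbitrary group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hermite constant of the field of algebraic numbers, computed by Gaudron and R\'emond, measures how large the least height on a projective space can be made by twisting the metric with adelic matrices.

We solve this problem for every action of a connected linear algebraic group on a polarized variety with a semipositive adelic metric. The supremum of the absolute minimum over all twists of degree zero is the infimum of the normalized heights of the stable subvarieties. The infimum of the essential minimum is the asymptotic maximal slope of the stable linear series. One sequence of archimedean twists approaches both values. As applications, we determine the best first minimum of an iterated extension of Hermitian bundles, and we prove the arithmetic Hodge index inequality under a positivity assumption on stable subvarieties alone.
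\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hermite's problem asks how long the shortest vector of a lattice of covolume one can be. Roy and Thunder \cite{RT} showed that the answer stays bounded when the lattice is defined over an arbitrary number field, provided that vectors with arbitrary algebraic coordinates are allowed. This absolute form of the problem was solved in every rank by Gaudron and R\'emond \cite{GR17}. Their theorem concerns $\GL_r$ acting on $\PP^{r-1}$. In this paper, we solve the same problem for any action of a connected linear algebraic group on a polarized variety, together with its counterpart for the essential minimum.

Let $E$ be a Hermitian adelic bundle of rank $r$ over a number field. Let $\lambda(E)$ be the infimum of the logarithmic heights of the nonzero vectors of $E\otimes\Qb$. Set $H_r=1+\frac12+\cdots+\frac1r$. In the following theorem, the upper bound comes from the work of Zhang \cite{Zh95a}, and its sharpness is proved in \cite{GR17}; see also \cite{Ga}.

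\begin{thm}\label{thm_GR}
When $E$ runs over the Hermitian adelic bundles of rank $r$ and degree $0$ over all number fields, we have $\sup_E\lambda(E)=(H_r-1)/2$.
\end{thm}

The bundles in Theorem \ref{thm_GR} are obtained from the standard one by composing its norms with adelic matrices. Over a fixed number field, Thunder \cite{Th} and Watanabe \cite{Wa} used this description to attach Hermite constants to Grassmannians and to flag varieties of reductive groups; see also \cite{Me}. We pose the problem for a general action.

Let $G$ be a split connected linear algebraic group over a number field $k$. Let $X$ be a normal, geometrically integral, projective $G$-variety of positive dimension. Let $L$ be an ample $G$-linearized line bundle on $X$, and let $\Lb$ be $L$ endowed with a semipositive adelic metric. A \emph{twist} is an element $g\in G(\A_F)$, for some finite extension $F/k$, such that the idele $\chi(g)$ has norm one for every character $\chi$ of $G$. Pulling back the metric by $g$ gives a new adelic line bundle $\Lb^g$. Let $\za(\Lb^g)$ and $\ze(\Lb^g)$ be the absolute and the essential minimum of its height function. The absolute Hermite problem for $(G,X,\Lb)$ is to determine $\sup_g\za(\Lb^g)$. The following special case of Theorem \ref{thm_abs} gives the answer.

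\begin{thm}\label{thm_intro_abs}
Let $\hh(Z)$ denote the normalized height of a subvariety $Z\subseteq X_{\Qb}$ with respect to $\Lb$. Then
\[
\sup_g\,\za(\Lb^g)=\inf\{\hh(Z)\mid Z\text{ is a $G$-stable subvariety}\}.
\]
\end{thm}

When $G$ is trivial, this is a known consequence of Zhang's inequalities. Theorem \ref{thm_GR} lies at the other extreme, where the only stable subvariety is $X$ itself. Theorem \ref{thm_intro_abs} needs neither a transitive action nor a reductive group, and the metric need not have any symmetry.

The essential minimum is governed by stable linear series rather than by stable subvarieties. The space $V_N=H^0(X,L^{\otimes N})$ is a representation of $G$, and we endow it with a Hermitian adelic structure close to the supremum norms. Let $\mu^G_{\max}(V_N)$ be the largest slope of a nonzero subrepresentation. The next statement is part of Theorem \ref{thm_ess}.

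\begin{thm}\label{thm_intro_ess}
The sequence $\mu^G_{\max}(V_N)/N$ converges, and
\[
\inf_g\,\ze(\Lb^g)=\lim_{N\to\infty}\frac{\mu^G_{\max}(V_N)}{N}.
\]
\end{thm}

For the trivial group, this is the conjecture of Chen proved by Balla\"y \cite{Ba}, whose theorem is an input to our proof. Exact values of these minima are known for toric metrics on toric varieties, by Burgos Gil, Philippon and Sombra \cite{BPS}, and for flag bundles over function fields, by Fan, Luo and Qu \cite{FLQ}. For an individual non-toric metric over a number field they are rarely known. The two theorems above compute their extreme values along a whole adelic orbit of metrics, from data that do not involve the twist.

Let us describe the proofs. The idea of raising heights by changing a few norms, in general position with respect to the points of small height, is due to Gaudron and R\'emond \cite{GR13,GR17}. On a projective space, one can arrange that the points which lose height lie near a single point of the space. For a general action, they lie near a subvariety of positive dimension, which may meet the closure of the set of small points however it is placed. We therefore keep track of the heights of subvarieties of all dimensions at once.

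In Section \ref{sec_twist}, we construct elementary modifications of a twist. They take place at archimedean places of very small weight in a large number field. Such a modification lowers no normalized height by more than a prescribed amount, and it raises the heights of any finitely many non-stable subvarieties chosen in advance. In Section \ref{sec_abs}, we assign to each dimension a margin. Zhang's inequalities show that, as long as all margins are respected, only finitely many subvarieties come close to violating them (Lemma \ref{lem_finite}). These can be protected at every step, and Proposition \ref{prop_raise} then raises all heights until a stable subvariety is in the way.

In Section \ref{sec_ess}, the same proposition is applied to the subspaces of $V_N$. It produces a twist whose concave transform, in the sense of Boucksom and Chen \cite{BC}, is bounded from below by the slopes of the equivariant Harder--Narasimhan filtration. The mean of the concave transform does not depend on the twist, so this lower bound is almost an equality. This gives Theorem \ref{thm_intro_ess}.

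Section \ref{sec_app} contains applications. Taking for $G$ a parabolic subgroup of $\GL_r$, we find that the first minimum of an iterated extension is constrained only by Theorem \ref{thm_GR} applied to each step of the flag (Corollary \ref{cor_flag}). We also show that the right side of Theorem \ref{thm_intro_abs} is superadditive in $\Lb$ (Corollary \ref{cor_super}). Finally, the Hodge index inequality of Yuan and Zhang \cite{YZ} remains true when only the stable subvarieties are assumed to have nonnegative height (Corollary \ref{cor_hodge}). Numerical examples are worked out in Appendix \ref{sec_ex}.

In the body of the paper, the twists that approach the extreme values are trivial at all finite places. They can moreover be found inside any prescribed algebraic extension of $k$ of infinite degree.

\section{Twists of adelic metrics}\label{sec_twist}

Section \ref{sec_notation} collects the results on heights that we use. In Section \ref{sec_stable}, we define twists and check that they preserve the heights of stable subvarieties. Elementary modifications are introduced in Section \ref{sec_modif}.

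\subsection{Notations}\label{sec_notation}

All number fields are subfields of $\Qb$. For a place $v$ of a number field $F$, let $|\cdot|_v$ be the absolute value on $\C_v$ extending the usual one on $\Q_v$, and set $n_v=[F_v:\Q_v]/[F:\Q]$. Heights and degrees are logarithmic and are formed with the weights $n_v$, so they are unchanged by extension of scalars.

Let $X$ be a nonempty reduced projective scheme over a number field $k$. A \emph{subvariety} is an integral closed subscheme of $X_{\Qb}$. Let $\Lb$ be an ample line bundle with a semipositive adelic metric in the sense of \cite{Zh95b}. For a subvariety $Y$ of dimension $d$, its normalized height is
\[
\hh(Y)=\frac{h_{\Lb}(Y)}{(d+1)\deg_LY}.
\]
Let $\ze(Y)$ be the infimum of the real numbers $t$ such that the points of height at most $t$ are Zariski dense in $Y$. Let $\za(\Lb)>-\infty$ be the infimum of the heights of the points of $X(\Qb)$. When $X$ is geometrically integral, we write $\ze(\Lb)$ for $\ze(X)$. Zhang's theorem on successive minima \cite[Theorem 1.10]{Zh95b} gives
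\begin{equation}\label{eq_zhang}
\frac{\ze(Y)+d\,\za(\Lb)}{d+1}\leq\hh(Y)\leq\ze(Y).
\end{equation}

Suppose that $Y$ is defined over $F$. Let $\varphi$ and $\varphi'$ be semipositive metrics on $L$ at a place $v$ of $F$, with $\|\cdot\|_{\varphi'}=e^{-f}\|\cdot\|_\varphi$. Set
\[
E_{Y,v}(\varphi',\varphi)=\frac{1}{(d+1)\deg_LY}\sum_{i=0}^d\int_{Y_v^{\mathrm{an}}}f\,c_1(\varphi')^ic_1(\varphi)^{d-i}.
\]
This quantity is additive along chains of metrics, it is compatible with automorphisms of $(X,L)$, and its absolute value is at most $\sup|f|$. For two semipositive adelic metrics, the normalized heights differ by
\begin{equation}\label{eq_local}
\hh'(Y)-\hh(Y)=\sum_vn_vE_{Y,v}(\varphi'_v,\varphi_v),
\end{equation}
cf.\ \cite{Zh95b,CL}.

Suppose now that $L$ is very ample. Set $V=H^0(X,L)^\vee$, so that $X$ lies in the space $\PP(V)$ of lines in $V$. A basis of $V$ defines Euclidean norms at the archimedean places and maximum norms at the others. These induce the Fubini--Study metric $\varphi_0$ on $L$. A subvariety $Y$ of dimension $d$ and degree $\delta$ has a Chow form
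\[
\xi_Y\in(\Sym^\delta V)^{\otimes(d+1)}\otimes\Qb.
\]
It is unique up to a scalar, it determines $Y$, and $\sigma\xi_Y$ is a Chow form of $\sigma Y$ for $\sigma\in\GL(V)$. Let $M_v$ be the Gauss norm when $v$ is finite, and the Mahler measure on the product of the unit spheres when $v$ is archimedean. For fixed $d$ and $\delta$, the function $M_v$ lies between two positive multiples of a norm. The comparison of heights with Chow forms (\cite{Ph}, \cite[\S4.3]{BGS}, \cite{Zh96}) states that
\begin{equation}\label{eq_chow}
E_{Y,v}(\sigma^*\varphi_0,\varphi_0)=\frac1{(d+1)\delta}\log\frac{M_v(\sigma\xi_Y)}{M_v(\xi_Y)},\qquad\sigma\in\GL(V\otimes F_v).
\end{equation}

For Hermitian adelic bundles we follow \cite[\S2]{GR13}. Let $E$ be such a bundle, of rank $r\geq1$. The height of a nonzero vector is $h(s)=\sum_vn_v\log\|s\|_v$. A subspace $U\subseteq E\otimes\Qb$ has degree $\dg\,U=-h(\xi_U)$, where $\xi_U$ spans the top exterior power of $U$. The slope is $\mu=\dg/\dim$, and $\mu_{\min}(E)$ is the least slope of a nonzero quotient of $E$. The degrees of subspaces are bounded from above, and
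\begin{equation}\label{eq_super}
\dg(U+U')+\dg(U\cap U')\geq\dg\,U+\dg\,U',
\end{equation}
cf.\ \cite{Gr,Ga}. The normalized height of the projective space of $E$ is
\begin{equation}\label{eq_proj}
\hh(\PP(E))=\frac{H_r-1}{2}-\mu(E),
\end{equation}
cf.\ \cite{BGS} and \cite[\S3.1]{GR13}. We need two forms of the absolute Siegel lemma.

\begin{lem}\label{lem_siegel}
\begin{enumerate}
\item The space $E\otimes\Qb$ contains a nonzero vector of height at most $-\mu(E)+\log(2r)$.
\item It is spanned by vectors of height at most $-\mu_{\min}(E)+\log(2r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq_zhang} and \eqref{eq_proj}. Part (2) follows from the inequality $\ze(\PP(E))+\mu_{\min}(E)\leq\log(2r-1)$ of \cite[Theorem 1.8]{Ba}.
\end{proof}

\subsection{Twists and stable subvarieties}\label{sec_stable}

From now on, $G$ is a connected linear algebraic group over $k$ containing a split maximal torus $T$. Any connected linear algebraic group has this property after a finite extension of $k$. We also fix an algebraic extension $K/k$ of infinite degree. The word \emph{stable} always means invariant under $G_{\Qb}$.

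\begin{definition}
A \emph{twist} is a pair $(F,g)$, usually denoted by $g$, where $F/k$ is a finite extension and $g=(g_v)\in G(\A_F)$ satisfies
\begin{equation}\label{eq_degree0}
\sum_vn_v\log|\chi(g_v)|_v=0\qquad\text{for every character $\chi$ of $G$}.
\end{equation}
Let $\T$ be the set of all twists. Let $\T_K$ be the subset of those for which $F\subset K$ and $g_v=1$ at every finite place.
\end{definition}

A \emph{polarized $G$-scheme} is a pair $(X,\Lb)$ as in Section \ref{sec_notation}, together with an action of $G$ on $X$ and a $G$-linearization of $L$. For a twist $g$, let $\Lb^g$ be the line bundle $L_F$ with the metrics
\[
\|\ell\|^g_v=\|g_v\ell\|_v .
\]
These metrics are semipositive, being pull-backs by automorphisms. They agree with the original ones at almost all places, because the action extends to a model over a ring of $S$-integers. We write $\hh_g$ for the normalized height with respect to $\Lb^g$.

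Similarly, let $E$ be a representation of $G$ over $k$ with a Hermitian adelic structure. We denote by $E^g$ the bundle with the norms $\|g_vs\|_v$, and by $\dg_g$ the corresponding degree.

\begin{lem}\label{lem_stable}
Let $g\in\T$. Then $\hh_g(Z)=\hh(Z)$ for every stable subvariety $Z$, and $\dg_gU=\dg\,U$ for every stable subspace $U\subseteq E\otimes\Qb$.
\end{lem}
\begin{proof}
The group $G$ acts on $\xi_U$ by a character, so the second assertion follows from \eqref{eq_degree0}.

For the first one, we may replace $\Lb$ by a power and assume that $L$ is very ample. We may also assume that $Z$ is defined over $F$. Let $\varphi$ be the metric of $\Lb$ at $v$. Since $g_vZ=Z$, we have $E_{Z,v}(g_v^*\varphi,g_v^*\varphi_0)=E_{Z,v}(\varphi,\varphi_0)$. By additivity,
\[
E_{Z,v}(g_v^*\varphi,\varphi)=E_{Z,v}(g_v^*\varphi_0,\varphi_0).
\]
The group $G$ acts on $\xi_Z$ by a character $\chi$. By \eqref{eq_chow}, the right side equals $\log|\chi(g_v)|_v$ divided by a constant independent of $v$. We conclude by \eqref{eq_local} and \eqref{eq_degree0}.
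\end{proof}

\subsection{Elementary modifications}\label{sec_modif}

The Lie algebra of $G$ is spanned by that of $T$ and by finitely many nilpotent elements $x_i$ defined over $k$. Choose a basis $(\lambda_i)$ of the cocharacter lattice of $T$. Let $\gamma_1,\dots,\gamma_p$ be the list consisting of the one-parameter subgroups
\[
t\mapsto\lambda_i(t),\qquad t\mapsto\lambda_i(t)^{-1},\qquad t\mapsto\exp(tx_i).
\]

Let $E$ be a representation of $G$ over $k$, and let $\xi\in E\otimes\Qb$ be nonzero. Let $o_j(\xi)$ be the largest exponent of $t$ in the Laurent polynomial $\gamma_j(t)\xi$. Set
\[
S(\xi)=o_1(\xi)+\cdots+o_p(\xi)\in\Z.
\]

\begin{lem}\label{lem_S}
If the line spanned by $\xi$ is not stable, then $S(\xi)\geq1$.
\end{lem}
\begin{proof}
The pair $\lambda_i^{\pm1}$ contributes the difference between the largest and the smallest $\lambda_i$-weight occurring in $\xi$. The subgroup $\exp(tx_i)$ contributes the degree of a nonzero polynomial. Hence $S(\xi)\geq0$. If $S(\xi)=0$, then $\xi$ is an eigenvector of $T$ and is killed by every $x_i$. The stabilizer of its line then has the same Lie algebra as $G$, so it equals $G$.
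\end{proof}

\begin{definition}\label{def_modif}
Let $(F,g)\in\T_K$ and $\tau>0$. Let $F'\subset K$ be a finite extension of $F$ with $p$ distinct archimedean places $w_1,\dots,w_p$. Regard $g$ as an element of $G(\A_{F'})$, and set
\[
g'_{w_j}=g_{w_j}\gamma_j(t_j),\qquad t_j=\exp(\tau/n_{w_j}),
\]
and $g'_w=g_w$ at all other places. We call $(F',g')$ an \emph{elementary modification} of $(F,g)$ of \emph{size} $\tau$ and \emph{degree} $D=[F':\Q]$.
\end{definition}

The contributions of $\lambda_i$ and $\lambda_i^{-1}$ to \eqref{eq_degree0} cancel, and characters are trivial on unipotent elements. Hence $g'\in\T_K$. A number field of degree $D$ has at least $D/2$ archimedean places. As $K$ has infinite degree, there are elementary modifications of any given size and of arbitrarily large degree. Note that $n_{w_j}\leq2/D$.

In the next proposition, the constants implied by $O_g$ depend on $(F,g)$, and those implied by $O_{g,Y}$ or $O_{g,U}$ depend in addition on $Y$ or $U$. None of them depends on $F'$ or on the places $w_j$.

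\begin{prop}\label{prop_modif}
Let $g'$ be an elementary modification of $g$ of size $\tau$ and degree $D$.
\begin{enumerate}
\item Let $(X,\Lb)$ be a polarized $G$-scheme. There is a constant $A$, independent of $g$ and $g'$, such that for all subvarieties $Y$,
\[
|\hh_{g'}(Y)-\hh_g(Y)|\leq A\tau+O_g(1/D).
\]
For each non-stable $Y$, there is $\kappa(Y)>0$, independent of $g$ and $g'$, such that
\[
\hh_{g'}(Y)-\hh_g(Y)=\kappa(Y)\tau+O_{g,Y}(1/D).
\]
\item Let $E$ be a representation of $G$ with a Hermitian adelic structure. The same two statements hold for the function $U\mapsto-\dg_gU$ on the subspaces of $E\otimes\Qb$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a representation of $G$, an embedding $\Qb\hookrightarrow\C$, and a norm on the resulting complex vector space. For real $t\geq1$, we have
\begin{equation}\label{eq_growth}
\log\|\gamma_j(t)^{\pm1}\|\leq A_0\log t+O(1),\qquad\log\|\gamma_j(t)\xi\|=o_j(\xi)\log t+O_\xi(1),
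\end{equation}
where $A_0$ depends only on the representation. The first estimate is for the operator norm, and the second holds for each nonzero algebraic vector $\xi$. Only finitely many embeddings of the field generated by $F$ and the coordinates of $\xi$ can occur. Likewise, $g_{w_j}$ is one of the finitely many archimedean components of $(F,g)$, up to complex conjugation. So the errors in \eqref{eq_growth} are uniform in $F'$ and $w_j$, and multiplication by $g_{w_j}$ changes the logarithm of a norm by $O_g(1)$.

Apply this to the exterior powers of $E$ and to $\xi=\xi_U$. Over a field containing $F'$ and a field of definition of $U$, the places above $w_j$ have total weight $n_{w_j}$. We have $n_{w_j}\log t_j=\tau$ and $n_{w_j}\leq2/D$. Summing over $j$, we see that the change of $-\dg\,U$ is at most $pA_0\tau+O_g(1/D)$ in absolute value, and that it equals $S(\xi_U)\tau+O_{g,U}(1/D)$. With Lemma \ref{lem_S}, this proves (2).

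For (1), we may assume that $L$ is very ample. Let $\varphi$ be the metric of $\Lb$. At each of the finitely many archimedean places of $k$, the logarithm of the ratio of $\varphi$ and $\varphi_0$ is bounded. The same bound holds for their pull-backs by any element of $G(\C)$. Hence, for a place $w$ above $w_j$,
\[
E_{Y,w}(g_w'^*\varphi,g_w^*\varphi)=E_{Y,w}(g_w'^*\varphi_0,g_w^*\varphi_0)+O(1),
\]
uniformly in $Y$. By the first estimate of \eqref{eq_growth} for $V=H^0(X,L)^\vee$, the right side is at most $A_0\log t_j+O_g(1)$ in absolute value. By \eqref{eq_chow} and the second estimate for $\xi_Y$, it equals
\[
\frac{o_j(\xi_Y)}{(d+1)\delta}\log t_j+O_{g,Y}(1).
\]
We sum these local terms by \eqref{eq_local}. This gives (1) with $\kappa(Y)=S(\xi_Y)/((d+1)\delta)$. If $Y$ is not stable, then neither is the line spanned by $\xi_Y$, so $\kappa(Y)>0$ by Lemma \ref{lem_S}.
\end{proof}

\section{The absolute minimum and stable subvarieties}\label{sec_abs}

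We state the solution of the Hermite problem in Theorem \ref{thm_abs}. The iteration behind it is isolated in Section \ref{sec_raise}, since it will be used again in Section \ref{sec_ess}. The proof is completed in Section \ref{sec_proof_abs}.

\subsection{Statement of theorem}

For a polarized $G$-scheme $(X,\Lb)$, set
\[
m_G(\Lb)=\inf\{\hh(Z)\mid Z\text{ is a stable subvariety}\}.
\]
This is a real number. Indeed, the irreducible components of $X_{\Qb}$ are stable, and $\hh(Z)\geq\za(\Lb)$ by \eqref{eq_zhang}.

\begin{thm}\label{thm_abs}
\begin{enumerate}
\item For every polarized $G$-scheme $(X,\Lb)$ and every $g\in\T$, we have $\za(\Lb^g)\leq m_G(\Lb)$.
\item Let $(X_1,\Lb_1),\dots,(X_q,\Lb_q)$ be polarized $G$-schemes, and let $\eta>0$. There exists $g\in\T_K$ such that
\[
\za(\Lb_i^g)\geq m_G(\Lb_i)-\eta\qquad\text{for }i=1,\dots,q.
\]
\end{enumerate}
\end{thm}

\begin{remark}
Part (2) fails if $K$ has finite degree. For $K=\Q$ and $\mathrm{SL}_2$ acting on $\PP^1$ with the Fubini--Study metric, Hermite's bound for plane lattices gives $\za(\Lb^g)\leq\frac12\log(2/\sqrt3)$, whereas $m_G(\Lb)=\frac14$.
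\end{remark}

\subsection{Raising a family of heights}\label{sec_raise}

\begin{definition}\label{def_adm}
An \emph{admissible family} is a set $\Y$, together with a function $a_g:\Y\to\R$ for each $g\in\T_K$, satisfying the following conditions.
\begin{enumerate}
\item[(A1)] For the trivial twist, the function $a_1$ is bounded from below.
\item[(A2)] There is $C>0$ with the following property. Given $g$ and $\tau$, every elementary modification $g'$ of $g$ of size $\tau$ and large enough degree satisfies $|a_{g'}-a_g|\leq C\tau$ on $\Y$.
\item[(A3)] Each $Y\in\Y$ is either rigid or mobile. It is \emph{rigid} if $a_g(Y)$ is nonnegative and independent of $g$. It is \emph{mobile} if there is $c(Y)>0$ such that, given $g$ and $\tau$, every elementary modification $g'$ of $g$ of size $\tau$ and large enough degree satisfies $a_{g'}(Y)\geq a_g(Y)+c(Y)\tau$. Here the required degree may depend on $Y$.
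\item[(A4)] There is a bounded function $u:\Y\to\R_{\geq0}$ with the following property. If $g\in\T_K$, $m\in\R$ and $\varepsilon>0$ satisfy $a_g\geq m+\varepsilon u$ on $\Y$, then the set
\[
\{Y\in\Y\mid a_g(Y)<m+\varepsilon(u(Y)+2)\}
\]
is finite.
\end{enumerate}
\end{definition}

A disjoint union of finitely many admissible families is admissible.

\begin{prop}\label{prop_raise}
Let $\Y$ be an admissible family and let $\eta>0$. There exists $g\in\T_K$ such that $a_g\geq-\eta$ on $\Y$.
\end{prop}
\begin{proof}
Set $\varepsilon=\eta/(1+\sup u)$ and $\tau=\varepsilon/C$. We say that $g\in\T_K$ is \emph{$m$-good} if $a_g\geq m+\varepsilon u$ on $\Y$. By (A1), the trivial twist is $m$-good for some $m$. It suffices to prove the following claim: if $m\leq-\eta$ and there is an $m$-good twist, then there is an $(m+\varepsilon)$-good twist. Indeed, the claim yields an $m$-good twist with $m>-\eta$, and $u\geq0$.

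Let $m\leq-\eta$. For an $m$-good twist $g$, set
\[
B_i(g)=\{Y\in\Y\mid a_g(Y)<m+\varepsilon(u(Y)+i)\},\qquad i=1,2.
\]
Then $B_1(g)\subseteq B_2(g)$, and $B_2(g)$ is finite by (A4). Since $m+\varepsilon(u+1)\leq0$, all elements of $B_1(g)$ are mobile.

Choose an elementary modification $g'$ of $g$ of size $\tau$. Take its degree large enough for (A2), and also for (A3) at the finitely many mobile elements of $B_2(g)$. Then:
\begin{itemize}
\item for $Y\notin B_2(g)$, we have $a_{g'}(Y)\geq a_g(Y)-\varepsilon\geq m+\varepsilon(u(Y)+1)$;
\item for $Y\in B_2(g)$, we have $a_{g'}(Y)\geq a_g(Y)$;
\item for $Y\in B_1(g)$, we have $a_{g'}(Y)\geq a_g(Y)+c(Y)\tau$.
\end{itemize}
The first two points show that $g'$ is $m$-good and that $B_1(g')\subseteq B_1(g)$.

Now repeat the construction with the same $m$ and $\tau$. The sets $B_1$ form a decreasing sequence of finite sets. An element $Y$ gains at least $c(Y)\tau$ at each step for as long as it belongs to $B_1$, and this amount does not depend on the step. Hence $B_1$ is empty after finitely many steps. The resulting twist is $(m+\varepsilon)$-good.
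\end{proof}

\subsection{Proof of Theorem \ref{thm_abs}}\label{sec_proof_abs}

Define an increasing sequence of integers by
\[
u_0=0,\qquad u_{d+1}=(d+1)(u_d+2)+1.
\]

\begin{lem}\label{lem_finite}
Let $(X,\Lb)$ be as in Section \ref{sec_notation}. Let $m\in\R$ and $\varepsilon>0$. Suppose that $\hh(Y)\geq m+\varepsilon u_{\dim Y}$ for all subvarieties $Y$. Then only finitely many subvarieties satisfy
\[
\hh(Y)<m+\varepsilon(u_{\dim Y}+2).
\]
\end{lem}
\begin{proof}
Fix $d$, and set $t=m+\varepsilon(d+1)(u_d+2)$. Let $Z$ be the Zariski closure of the set of points of $X(\Qb)$ of height at most $t$. Such points are dense in each irreducible component $Z_0$ of $Z$. By the second inequality of \eqref{eq_zhang},
\[
\hh(Z_0)\leq\ze(Z_0)\leq t<m+\varepsilon u_{d+1}.
\]
The hypothesis then forces $\dim Z_0\leq d$.

Let $Y$ be a subvariety of dimension $d$ with $\hh(Y)<m+\varepsilon(u_d+2)$. The hypothesis for points gives $\za(\Lb)\geq m$. By the first inequality of \eqref{eq_zhang},
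\[
\ze(Y)\leq(d+1)\hh(Y)-dm<t.
\]
Hence $Y\subseteq Z$. As $\dim Z\leq d$, the subvariety $Y$ is one of the finitely many irreducible components of $Z$.
\end{proof}

\begin{prop}\label{prop_adm_var}
Let $(X,\Lb)$ be a polarized $G$-scheme. The set of its subvarieties, with the functions $a_g(Y)=\hh_g(Y)-m_G(\Lb)$, is an admissible family.
\end{prop}
\begin{proof}
Condition (A1) holds because $\hh(Y)\geq\za(\Lb)$. Proposition \ref{prop_modif}(1) gives (A2) with $C=A+1$. It also shows that a non-stable subvariety is mobile, with $c(Y)=\kappa(Y)/2$. A stable subvariety is rigid, by Lemma \ref{lem_stable} and the definition of $m_G(\Lb)$. Finally, (A4) holds with $u(Y)=u_{\dim Y}$, by Lemma \ref{lem_finite} applied to $\Lb^g$ and to the number $m+m_G(\Lb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_abs}]
For a stable subvariety $Z$, we have $\za(\Lb^g)\leq\hh_g(Z)=\hh(Z)$ by \eqref{eq_zhang} and Lemma \ref{lem_stable}. This proves (1). For (2), apply Proposition \ref{prop_raise} to the disjoint union of the families attached to the $(X_i,\Lb_i)$ by Proposition \ref{prop_adm_var}, and restrict the conclusion to points.
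\end{proof}

\section{The essential minimum and stable linear series}\label{sec_ess}

Throughout this section, $(X,\Lb)$ is a polarized $G$-scheme, and $X$ is normal and geometrically integral of dimension $n\geq1$. After stating Theorem \ref{thm_ess}, we treat a single representation in Section \ref{sec_rep}. We recall concave transforms in Section \ref{sec_concave}, and we combine the two in Section \ref{sec_proof_ess}.

\subsection{Statement of theorem}

Set $V_N=H^0(X,L^{\otimes N})$ and $r_N=\dim V_N$. We give $V_N$ the following Hermitian adelic structure. At the finite places, it is defined by the lattice of sections whose supremum norms at all finite places are at most $1$. At an archimedean place, we choose a Hermitian norm on $V_N\otimes\C$, invariant under conjugation if the place is real, such that
\begin{equation}\label{eq_john}
\|s\|_{\sup,v}\leq\|s\|_v\leq\sqrt{r_N}\,\|s\|_{\sup,v}.
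\end{equation}
The John ellipsoid provides such a norm. This structure has three properties.
\begin{enumerate}
\item[(V1)] At every place, the norm of $V_N\otimes\C_v$ dominates the supremum norm. Consequently, the norms of $V_N^g$ dominate the supremum norms for $\Lb^g$.
\item[(V2)] We have $\mu(V_N)/N\to\hh(X)$. This is the arithmetic Hilbert--Samuel formula \cite[Theorem 1.7]{Zh95b}.
\item[(V3)] There is a constant $b$ such that $\mu_{\min}(V_N)\geq-bN$ for all $N\geq1$.
\end{enumerate}
To see (V3), note that the algebra $\bigoplus_NV_N$ is finitely generated. Hence $V_N$ is spanned by monomials in fixed generators, and these have height at most $bN$ for a suitable $b$. Every quotient of $V_N$ then has a basis of height at most $bN$, and Hadamard's inequality applies.

The stable subspaces of $V_N\otimes\Qb$ are closed under sums, intersections and Galois conjugation. By \eqref{eq_super}, the usual construction of the Harder--Narasimhan filtration \cite{Gr} can be carried out among them, over any finite extension of $k$. By uniqueness, the result descends to $k$ and does not depend on the extension. We obtain stable subspaces
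\begin{equation}\label{eq_HN}
0=W_0\subset W_1\subset\cdots\subset W_l=V_N,\qquad\mu_j:=\mu(W_j/W_{j-1}),\qquad\mu_1>\cdots>\mu_l.
\end{equation}
Every quotient of $W_j\otimes\Qb$ by a proper stable subspace has slope at least $\mu_j$. The number $\mu_1$ is the largest slope of a nonzero stable subspace, and we denote it by $\mu^G_{\max}(V_N)$.

\begin{thm}\label{thm_ess}
The limit $e_G(\Lb)=\lim_N\mu^G_{\max}(V_N)/N$ exists, and $\ze(\Lb^g)\geq e_G(\Lb)$ for every $g\in\T$. Moreover, there is a sequence $(g_N)$ in $\T_K$ such that
\[
\ze(\Lb^{g_N})\longrightarrow e_G(\Lb)\qquad\text{and}\qquad\za(\Lb^{g_N})\longrightarrow m_G(\Lb).
\]
\end{thm}

\subsection{Twists of a representation}\label{sec_rep}

The verification of (A4) below is the argument by which Stuhler and Grayson prove the uniqueness of the vertices of the canonical polygon, cf.\ \cite{Gr}.

\begin{prop}\label{prop_adm_rep}
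Let $W$ be a representation of $G$ over $k$ with a Hermitian adelic structure. Suppose that every quotient of $W\otimes\Qb$ by a proper stable subspace has slope at least $t$. Then the set of all subspaces $U\subseteq W\otimes\Qb$, with the functions
\[
a_g(U)=\dg_g(W/U)-t\dim(W/U),
\]
is an admissible family.
\end{prop}
\begin{proof}
By Lemma \ref{lem_stable}, we have $\dg_g(W/U)=\dg\,W-\dg_gU$. Degrees of subspaces are bounded from above, which gives (A1). Stable subspaces are rigid by the hypothesis. Proposition \ref{prop_modif}(2) gives (A2) and shows that the other subspaces are mobile.

We prove (A4) with $u(U)=2(\dim U)^2$. Suppose that $a_g\geq m+\varepsilon u$. Let $U\neq U'$ be two subspaces of the same dimension $d$. Their sum and their intersection have dimensions $d+i$ and $d-i$ for some $i\geq1$. By \eqref{eq_super},
\[
a_g(U)+a_g(U')\geq a_g(U+U')+a_g(U\cap U')\geq2m+\varepsilon(4d^2+4i^2).
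\]
Hence $U$ and $U'$ cannot both satisfy $a_g<m+\varepsilon(2d^2+2)$. The set in (A4) therefore has at most one element of each dimension.
\end{proof}

\subsection{Concave transforms}\label{sec_concave}

Fix a smooth point of $X_{\Qb}$ and a system of parameters at this point. They define a lexicographic valuation $\nu$ on nonzero sections, with values in $\Z^n$. Set
\[
\Gamma_N=\{\nu(s)/N\mid0\neq s\in V_N\otimes\Qb\}.
\]
The Okounkov body $\Delta\subset\R^n$ is the closure of the union of the $\Gamma_N$. It is a convex body. On a subspace of dimension $r$, the valuation takes exactly $r$ values. Moreover $r_N/N^n\to\mathrm{vol}(\Delta)$, see \cite{LM}. Since $\Gamma_N\subset\Delta\cap\frac1N\Z^n$, the sets $\Gamma_N$ are equidistributed in $\Delta$.

Let $g$ be a twist. Let $F$ be a number field over which $g$, the point and the parameters are defined. For $t\in\R$, let $V_N^t\subseteq V_N\otimes F$ be the span of the sections whose supremum norms for $\Lb^g$ are at most $1$ at the finite places and at most $e^{-tN}$ at the archimedean places. Let $\Delta^t$ be the closure of the set of all $\nu(s)/N$ with $N\geq1$ and $0\neq s\in V_N^t$. The \emph{concave transform} of $\Lb^g$ over $F$ is the concave function
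\[
\theta(x)=\sup\{t\mid x\in\Delta^t\},\qquad x\in\Delta.
\]
It satisfies
\begin{equation}\label{eq_theta}
\frac1{\mathrm{vol}(\Delta)}\int_\Delta\theta=\hh_g(X)=\hh(X),\qquad\max_\Delta\theta=\ze(\Lb^g).
\end{equation}
The first formula combines \cite[Theorem 3.1]{BC} with the arithmetic Hilbert--Samuel formula and Lemma \ref{lem_stable}. The second one is \cite[Corollary 1.3]{Ba}.

\begin{lem}\label{lem_theta}
Let $W\subseteq V_N\otimes F$ be spanned by vectors of $V_N\otimes F$ whose height in $V_N^g$ is at most $-tN$. Then $\theta(\nu(s)/N)\geq t$ for every nonzero $s\in W$. If moreover $W=V_N\otimes F$ and $V_N$ generates the algebra $\bigoplus_MV_{MN}$, then $\theta\geq t$ on $\Delta$.
\end{lem}
\begin{proof}
Let $s_1,\dots,s_r$ be spanning vectors as in the statement. Their norms in $V_N^g$ are all equal to $1$ outside a finite set of places. Consider a monomial $\prod_is_i^{m_i}$ of total degree $M$. By (V1), its supremum norm at $v$ is at most $\rho_v=\prod_i\|g_vs_i\|_v^{m_i}$, and
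\[
\sum_vn_v\log\rho_v\leq-tMN.
\]
By Minkowski's theorem for $F$, there is $\alpha\in F^\times$ with $|\alpha|_v\rho_v\leq1$ at the finite places and $|\alpha|_v\rho_v\leq e^{-tMN+C}$ at the archimedean places. The constant $C$ depends only on $F$ and on the finite set of places above.

Let $t'<t$. For large $M$, all these monomials therefore lie in $V_{MN}^{t'}$, and so does $s^M$ for each $s\in W$. Since $\nu(s^M)=M\nu(s)$, we get $\theta(\nu(s)/N)\geq t'$. Under the additional hypotheses, $V_{MN}^{t'}=V_{MN}\otimes F$ for all large $M$, so that $\Delta^{t'}=\Delta$. Letting $t'$ tend to $t$ proves both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ess}}\label{sec_proof_ess}

Set $c_N=\mu^G_{\max}(V_N)/N$ and $\delta_N=(1+\log(2r_N))/N$. Note that $\delta_N\to0$.

We begin with the lower bound. Let $g\in\T$. By Lemma \ref{lem_stable}, the subspace $W_1$ of \eqref{eq_HN} has slope $Nc_N$ in $V_N^g$. By Lemma \ref{lem_siegel}(1), it contains a nonzero algebraic vector $s$ of height at most $-N(c_N-\delta_N)$. By (V1) and the product formula, every point at which $s$ does not vanish has height at least $c_N-\delta_N$ for $\Lb^g$. Hence
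\begin{equation}\label{eq_lower}
\ze(\Lb^g)\geq c_N-\delta_N\qquad\text{for all }g\in\T\text{ and all large }N.
\end{equation}
In particular, the sequence $(c_N)$ is bounded from above. It is bounded from below by (V3).

We now choose $g_N$. Apply Proposition \ref{prop_raise}, with $\eta=1/N$, to the disjoint union of the family of Proposition \ref{prop_adm_var} and the families attached by Proposition \ref{prop_adm_rep} to the pairs $(W_j,\mu_j)$ in \eqref{eq_HN}. We obtain $g_N\in\T_K$ with
\[
\za(\Lb^{g_N})\geq m_G(\Lb)-1/N,\qquad\mu_{\min}(W_j^{g_N})\geq\mu_j-1\quad(1\leq j\leq l).
\]
With Theorem \ref{thm_abs}(1), this proves the assertion on $\za$.

By Lemma \ref{lem_siegel}(2), each $W_j\otimes\Qb$ is spanned by finitely many vectors of height at most $-\mu_j+N\delta_N$ in $V_N^{g_N}$. Take a number field as in Section \ref{sec_concave} over which all these vectors are defined, and let $\theta_N$ be the concave transform of $\Lb^{g_N}$ over this field. For $x\in\Gamma_N$, let $j(x)$ be the least $j$ such that $Nx$ is the valuation of a nonzero element of $W_j\otimes\Qb$. Set
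\[
\psi_N(x)=\frac{\mu_{j(x)}}N-\delta_N.
\]
We have $\psi_N\leq c_N$, and Lemma \ref{lem_theta} gives $\psi_N\leq\theta_N$ on $\Gamma_N$. Therefore,
\begin{equation}\label{eq_compare}
\max(\theta_N-c_N,0)\leq\theta_N-\psi_N\qquad\text{on }\Gamma_N.
\end{equation}
Exactly $\dim(W_j/W_{j-1})$ points of $\Gamma_N$ satisfy $j(x)=j$. So the average of $\psi_N$ over $\Gamma_N$ is $\mu(V_N)/N-\delta_N$, and this tends to $\hh(X)$ by (V2).

For large $N$, the space $V_N$ generates $\bigoplus_MV_{MN}$, since $L$ is ample. We also have $\mu_l\geq-bN$ by (V3). Lemma \ref{lem_theta} then gives $\theta_N\geq-b-1$ on $\Delta$ for large $N$. The supremum of a nonnegative concave function on $\Delta$ is at most $n+1$ times its mean. By \eqref{eq_theta}, the functions $\theta_N$ are thus uniformly bounded. Being concave, they are uniformly Lipschitz on each compact subset of the interior of $\Delta$. The functions $\max(\theta_N-c_N,0)$ inherit both properties. By equidistribution, for each of these two sequences of functions, the difference between the average over $\Gamma_N$ and the mean over $\Delta$ tends to $0$.

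It follows from \eqref{eq_theta} that the average of $\theta_N-\psi_N$ over $\Gamma_N$ tends to $0$. By \eqref{eq_compare}, we get
\begin{equation}\label{eq_L1}
\int_\Delta\max(\theta_N-c_N,0)\longrightarrow0.
\end{equation}

Fix $\varepsilon>0$. As $(c_N)$ is bounded, there is $\rho\in(0,1)$ such that
\[
(1-\rho)(c_N+\varepsilon)-\rho(b+1)\geq c_N+\varepsilon/2\qquad\text{for all large }N.
\]
Suppose that $\theta_N(x)\geq c_N+\varepsilon$ at some $x\in\Delta$. By concavity, $\theta_N\geq c_N+\varepsilon/2$ on $(1-\rho)x+\rho\Delta$. The integral in \eqref{eq_L1} is then at least $\rho^n\mathrm{vol}(\Delta)\varepsilon/2$, which is impossible for large $N$. In view of \eqref{eq_theta}, we have shown that $\ze(\Lb^{g_N})\leq c_N+o(1)$. Together with \eqref{eq_lower}, this gives
\[
c_N-\delta_N\leq\inf_{g\in\T}\ze(\Lb^g)\leq\ze(\Lb^{g_N})\leq c_N+o(1).
\]
Hence both $c_N$ and $\ze(\Lb^{g_N})$ converge to $\inf_{g\in\T}\ze(\Lb^g)$. The proof is complete. \qed

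\begin{remark}
Our arguments do not decide whether the extreme values in Theorems \ref{thm_abs} and \ref{thm_ess} are attained by a twist. They also give no bound for the degrees of the number fields involved.
\end{remark}

\section{Applications to extensions and to height inequalities}\label{sec_app}

\subsection{Iterated extensions of Hermitian bundles}

Fix integers $0<d_1<\cdots<d_l=r$ and real numbers $\sigma_1,\dots,\sigma_l$. Let $\mathcal{E}$ be the class of Hermitian adelic bundles $E$, over all number fields, that have a flag $E_1\subset\cdots\subset E_l=E$ with $\dim E_j=d_j$ and $\mu(E_j)=\sigma_j$.

\begin{cor}\label{cor_flag}
We have
\[
\sup_{E\in\mathcal{E}}\lambda(E)=\min_{1\leq j\leq l}\Big(\frac{H_{d_j}-1}{2}-\sigma_j\Big).
\]
The supremum is unchanged if we only allow bundles with underlying module $\mathcal{O}_F^{\,r}$, where $F$ lies in a fixed algebraic extension of $\Q$ of infinite degree.
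\end{cor}
\begin{proof}
For $E\in\mathcal{E}$, we have $\lambda(E)\leq\hh(\PP(E_j))$ for every $j$, by \eqref{eq_zhang}. With \eqref{eq_proj}, this is the upper bound.

Rescale the standard basis of $\Q^r$ at the archimedean place, so that the coordinate flag has the slopes $\sigma_j$. This gives an element $E$ of $\mathcal{E}$. Let $G\subseteq\GL_r$ be the stabilizer of this flag. By Lemma \ref{lem_stable}, all twists $E^g$ belong to $\mathcal{E}$. The orbits of $G$ on $\PP(E)$ are the sets $\PP(E_j)\setminus\PP(E_{j-1})$, where $E_0=0$. So the stable subvarieties are the $\PP(E_j)$, and the result follows from Theorem \ref{thm_abs}(2).
\end{proof}

\subsection{Superadditivity and the Hodge index inequality}

The next two statements do not mention twists. They are proved by twisting until the heights of points are as large as possible.

\begin{cor}\label{cor_super}
Let $(X,\Lb)$ and $(X,\Mb)$ be polarized $G$-schemes with the same underlying action. Then
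\[
m_G(\Lb\otimes\Mb)\geq m_G(\Lb)+m_G(\Mb).
\]
In particular, if $G$ acts transitively on $X$, then $\hh_{\Lb\otimes\Mb}(X)\geq\hh_{\Lb}(X)+\hh_{\Mb}(X)$.
\end{cor}
\begin{proof}
Heights of points are additive in the line bundle. By Theorem \ref{thm_abs}(1), for every twist $g$,
\[
m_G(\Lb\otimes\Mb)\geq\za(\Lb^g\otimes\Mb^g)\geq\za(\Lb^g)+\za(\Mb^g).
\]
Now apply Theorem \ref{thm_abs}(2) to the two polarizations simultaneously.
\end{proof}

Let $X$ be normal and geometrically integral of dimension $n\geq1$. Yuan and Zhang \cite{YZ} proved that $\Mb^2\cdot\Lb^{n-1}\leq0$ whenever $\Mb$ is integrable, $\Lb$ is nef, $L$ is big, and $M\cdot L^{n-1}=0$. Nefness requires all algebraic points to have nonnegative height. In the presence of a group action, it is enough to test the stable subvarieties.

\begin{cor}\label{cor_hodge}
Let $(X,\Lb)$, $(X,\Mb_1)$ and $(X,\Mb_2)$ be polarized $G$-schemes with the same underlying action, and set $\Mb=\Mb_1\otimes\Mb_2^{-1}$. Suppose that every stable subvariety has nonnegative height for $\Lb$. If $M\cdot L^{n-1}=0$, then
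\[
\Mb^2\cdot\Lb^{n-1}\leq0.
\]
\end{cor}
\begin{proof}
Multiplying the archimedean metrics of $\Lb$ by $e^{-\varepsilon}$ adds $\varepsilon$ to all normalized heights, and the intersection number depends continuously on $\varepsilon$. So we may assume that $m_G(\Lb)>0$. By Theorem \ref{thm_abs}(2), there is a twist $g$ with $\za(\Lb^g)>0$. Then $\Lb^g$ is semipositive with positive absolute minimum, hence nef. By \cite{YZ}, we have $(\Mb^g)^2\cdot(\Lb^g)^{n-1}\leq0$.

For positive integers $x,y,z$, the top self-intersection of $\Lb^{\otimes x}\otimes\Mb_1^{\otimes y}\otimes\Mb_2^{\otimes z}$ is a height of the stable variety $X$. By Lemma \ref{lem_stable}, it is unchanged when the three bundles are twisted by $g$. It is a polynomial in $x,y,z$, so all mixed intersection numbers are unchanged as well. Therefore $\Mb^2\cdot\Lb^{n-1}=(\Mb^g)^2\cdot(\Lb^g)^{n-1}\leq0$.
\end{proof}

When $G$ has finitely many orbits, the hypothesis of Corollary \ref{cor_hodge} consists of finitely many inequalities. For a flag variety it is the single inequality $h_{\Lb}(X)\geq0$.

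\appendix
\section{Examples of Theorems \ref{thm_abs} and \ref{thm_ess}}\label{sec_ex}

We compute the two invariants $m_G$ and $e_G$ in small cases where the action is not transitive.

\subsection{Symmetric squares}

Let $G=\GL_2$ and let $E$ be the standard bundle $\Q^2$. Its twists are exactly the Hermitian adelic bundles of rank $2$ and degree $0$. Let $S^2E$ be the symmetric square, with the quotient norms from $E\otimes E$. Let $\Gamma^2E\subset E\otimes E$ be the subspace of symmetric tensors, with the induced norms. Their natural integral bases are orthogonal, with norms $(1,1/\sqrt2,1)$ and $(1,\sqrt2,1)$ respectively. Hence
\[
\mu(S^2E)=\tfrac16\log2,\qquad\mu(\Gamma^2E)=-\tfrac16\log2.
\]
In both cases, the stable subvarieties are the projective plane and the Veronese conic. The Veronese map squares the norm at every place, so the conic has normalized height $2\hh(\PP(E))=\frac12$. The height of the plane is given by \eqref{eq_proj}, where $(H_3-1)/2=\frac5{12}$. Theorem \ref{thm_abs} yields
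\begin{align*}
\sup_g\lambda(S^2E^g)&=\min\big(\tfrac12,\tfrac5{12}-\tfrac16\log2\big)=\tfrac5{12}-\tfrac16\log2,\\
\sup_g\lambda(\Gamma^2E^g)&=\min\big(\tfrac12,\tfrac5{12}+\tfrac16\log2\big)=\tfrac12.
\end{align*}
The two representations are isomorphic over $\Q$. Nevertheless, the answer is decided by the whole plane in the first case and by the closed orbit in the second.

\subsection{Extensions of two lines of degree zero}

Let $G$ be the group of upper triangular matrices in $\GL_2$, acting on $\PP^1$ with the Fubini--Study metric. By the Iwasawa decomposition, its twists give all Hermitian adelic bundles of rank $2$ and degree $0$ that contain a line of degree $0$. The stable subvarieties are the fixed point and $\PP^1$, so $m_G(\Lb)=0$.

On binary forms of degree $N$, take the Hermitian norm for which the monomials are orthogonal and $\|x^{N-i}y^i\|^2=\binom Ni^{-1}$. It satisfies \eqref{eq_john}. The nonzero stable subspaces are those spanned by the monomials with $i\geq j$, for $0\leq j\leq N$. Hence
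\[
\mu^G_{\max}(V_N)=\max_{0\leq j\leq N}\frac1{N-j+1}\sum_{i=j}^N\frac12\log\binom Ni.
\]
By Stirling's formula and Theorem \ref{thm_ess},
\[
\inf_g\ze(\Lb^g)=\max_{0\leq t<1}\frac{-1}{2(1-t)}\int_t^1\big(y\log y+(1-y)\log(1-y)\big)\,dy=0.275\ldots
\]
For comparison, Zhang's inequality \eqref{eq_zhang} only gives the lower bound $\frac14$. The split extension has essential minimum $\frac12\log2=0.346\ldots$, see \cite[\S3.1]{GR13}.

\end{document}
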